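\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem*{AbsThm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Problem}[Prop]{Problem}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\UU}{\mathcal U}
\newcommand{\map}{\operatorname{Map}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\stp}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Hurewicz mapping theorem in extension theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Extension dimension, absolute extensor, smash product, infinite symmetric product, closed map}
\subjclass[2020]{Primary 54F45; Secondary 55M10, 55P60}

\begin{abstract}
We prove the mapping theorem and the product theorem of extension theory with no
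restriction on covering dimension. Dranishnikov--Dydak and Levin--Lewis obtained
them for finite-dimensional spaces. For infinite-dimensional compacta the general
estimate known so far, due to Levin, was weaker by one suspension.
Our two principal theorems are these.

\begin{AbsThm}
Let $f\colon X\to Y$ be a closed map of metrizable spaces and let $K$, $L$ be pointed
CW complexes. If $Y\tau L$ and $f^{-1}(y)\tau K$ for every $y\in Y$, then $X\tau (K\wedge L)$.
\end{AbsThm}

\begin{AbsThm}
For connected pointed CW complexes $K$, $L$ and a metrizable space $X$ the following are equivalent:
\begin{itemize}
\item[a.] $X\tau (K\wedge L)$.
\item[b.] $(X\times I)\tau (K*L)$.
\item[c.] $X\tau SP(K\wedge L)$, and $X\tau \Sigma^m(K\wedge L)$ for some $m\ge 1$.
\end{itemize}
\end{AbsThm}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We write $X\tau L$ if every map from a closed subset of $X$ to the CW complex $L$
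extends over $X$; one also calls $L$ an absolute extensor of $X$. We rely on the following
\emph{fibration principle}, which comes from \cite[Theorem 1.9]{DD} and is also the starting
point of \cite{CDMV}. Let $W\to W'$ be a map of connected complexes whose homotopy fiber
is an absolute extensor of a metrizable space $X$. Then $X\tau W$ if and only if $X\tau W'$.

Throughout, $X$, $Y$, $Z$ are metrizable, $I=[0,1]$, and a complex is a pointed CW complex.
Products, smash products and joins of complexes carry the compactly generated topology.
Loop spaces, homotopy fibers and infinite symmetric products $SP(W)$ are replaced by homotopy
equivalent complexes when necessary. Complexes are absolute neighborhood extensors of metrizable
spaces. Hence the homotopy extension theorem applies, and $X\tau L$ depends only on the
homotopy type of $L$.

The classical theorem of Hurewicz gives $\dim X\le k+l$ when $X$ admits a closed map with fibers of
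dimension at most $k$ to a space of dimension at most $l$. Observe that $S^{k+l}=S^k\wedge S^l$.
For a closed map $f\colon X\to Y$ such that $Y\tau L$ and $f^{-1}(y)\tau K$ for all $y$, with
$K$ and $L$ connected, one is therefore led to compare three conclusions:
\begin{enumerate}
\item $X\tau (K\wedge L)$.
\item $X\tau (K*L)$, where $K*L\simeq\Sigma(K\wedge L)$.
\item $X\tau SP(K\wedge L)$.
\end{enumerate}
The first implies the other two. For (2) see \ref{smashC} below. For (3) one uses
\begin{equation}\label{toSP}
X\tau W\ \Longrightarrow\ X\tau SP(W)\qquad\text{for every connected complex } W,\tag{$*$}
\end{equation}
proved in \cite{Dr} for compacta and in \cite[Theorem 3.4]{Dy} in general. By the Dold--Thom
theorem \cite{DT}, the relation $X\tau SP(W)$ says that $\dim_{H_n(W)}X\le n$ for all $n\ge1$.

Levin and Lewis \cite{LL} proved (1) for maps of compacta with $\dim X<\infty$, and also when
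$L$ is a sphere. The case of light maps of compacta is due to Dranishnikov and Uspenskij \cite{DU}.
For arbitrary compacta and countable complexes Levin \cite{Le1} proved (2), and this is the estimate
used for products of infinite-dimensional compacta in \cite{Le2}. These results are collected in
\cite[Section 2]{Chi}. Versions of the Hurewicz theorem of another kind \cite{BC,CV} put conditions
on products of the fibers with other spaces, and require $Y$ to be a $C$-space.
To our knowledge the general case has remained open.

\begin{Problem}\label{P1}
Let $f\colon X\to Y$ be a closed map, $Y\tau L$, and $f^{-1}(y)\tau K$ for all $y\in Y$.
Does $X\tau (K\wedge L)$ follow without an assumption on $\dim X$?
\end{Problem}

Its special case for projections was proved by Dranishnikov and Dydak \cite{DD} when both factors are
finite-dimensional.

\begin{Problem}\label{P2}
Let $X\tau K$ and $Y\tau L$ with $Y$ compact. Does $(X\times Y)\tau (K\wedge L)$ follow without
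assumptions on $\dim X$ and $\dim Y$?
\end{Problem}

Both answers are positive; see \ref{mapping} and \ref{product}. In finite dimensions it is enough to
check (3), because (3) then implies (1) by \cite{Dr,Dy}. That implication is false in general.
Dydak and Walsh \cite{DW} constructed an infinite-dimensional compactum with $\dim_\ZZ X=2$,
and it satisfies (3), but not (1), for $K=L=S^1$.

We follow the strategy of Cencelj, Dydak, Mitra and Vavpeti\v c \cite{CDMV}. To pass from
$X\tau SP(M)$ to $X\tau M$, they show that the homotopy fiber $F$ of $M\to SP(M)$ is an absolute
extensor of $X$. They do so through the homotopy groups of $F$, and for this reason they need $X$ to be
finite-dimensional or an ANR. We show in Section 2 that for $M=K\wedge L$ the whole of $F$ can be
built from $\Sigma M$. So (2) yields $X\tau F$ for every $X$, and (2) and (3) together yield (1).
In Section 3 we strengthen Levin's theorem to $(X\times I)\tau(K*L)$, which gives both (2) and (3).

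The precise meaning of ``built from'' is taken from the theory of nullification \cite{Bou,Far}.

\begin{Def}
A connected complex $A$ \emph{kills} a complex $B$ if $\map_*(B,N)$ is weakly contractible
for every pointed space $N$ for which $\map_*(A,N)$ is weakly contractible.
Equivalently, the nullification $P_AB$ is contractible.
\end{Def}

We need three known properties. The first follows from the exponential law and induction over cells.
\begin{itemize}
\item[(K1)] Killing is transitive, and $S^n$ kills all $(n-1)$-connected complexes for $n\ge1$.
For any complex $C$, the complex $A$ kills $A\wedge C$. If $A$ kills $B$, then $A\wedge C$ kills $B\wedge C$.
\item[(K2)] \cite{Ch1} The complexes killed by $A$ form the smallest class that contains $A$ and is
closed under homotopy equivalences, pointed homotopy colimits and extensions. Closure under extensions means
that the total space of a fibration is in the class whenever the fiber and the base are.
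\item[(K3)] \cite[Theorem 3.A.1]{Far} If $\Sigma A$ kills $W$, then $A$ kills $\Omega W$.
\end{itemize}

The link with extension theory is formal.

\begin{Prop}\label{kill}
If $X\tau A$ and $A$ kills $B$, then $X\tau B$.
\end{Prop}
\pf The connected absolute extensors of $X$ are closed under extensions by the fibration principle,
and under pointed homotopy colimits by \ref{hocolim}. Apply (K2).
\stp

\begin{Cor}\label{smashC}
If $X\tau K$, then $X\tau(K\wedge C)$ for every complex $C$.
\end{Cor}
\pf For connected $K$ use (K1) and \ref{kill}. Otherwise $S^0$ is a retract of $K$, so
$\dim X\le0$ and every complex is an absolute extensor of $X$.
\stp

\section{The homotopy fiber of $K\wedge L\to SP(K\wedge L)$}

In this section $K$ and $L$ are connected complexes and $M=K\wedge L$. In particular, $M$ is simply connected.
We factor the inclusion of $M$ into its infinite symmetric product as
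$$M\to\Omega\Sigma M\to\Omega^2\Sigma^2M\to\cdots\to QM\to SP(M),\qquad QM=\Omega^\infty\Sigma^\infty M,$$
and show that $\Sigma M$ kills the fiber of each step. The outcome is related to the key lemma of
Bousfield \cite{Bou}, which shows that $P_{\Sigma W}W$ is a product of Eilenberg--MacLane spaces
when $W$ is a suspension. Our $M$ need not be a suspension.

Let $\Phi(W)$ denote the homotopy fiber of $W\to\Omega\Sigma W$. We use the following form of the
Freudenthal theorem. It goes back to Chach\'olski \cite{Ch2}, and it is the case of the push-out
$*\leftarrow W\to *$ in the excision theorem of \cite{CSW}.

\begin{Thm}\label{excision}
If $W$ is a simply connected complex, then $\Omega W*\Omega W$ kills $\Phi(W)$.
\end{Thm}

The next lemma is the only place where the two factors of $M$ matter.

\begin{Lem}\label{twofactors}
$\Sigma M$ kills $\Omega M*\Omega M$, and therefore kills $\Phi(M)$.
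\end{Lem}
\pf Since $S^1$ kills $L$, the complex $\Sigma K$ kills $K\wedge L$ by (K1). Thus $K$ kills
$\Omega M$ by (K3). By symmetry, $L$ kills $\Omega M$ as well.

We apply these two facts to different copies of $\Omega M$. By (K1), $K\wedge L$ kills
$\Omega M\wedge L$, which kills $\Omega M\wedge\Omega M$. Hence $\Sigma M$ kills
$\Sigma(\Omega M\wedge\Omega M)\simeq\Omega M*\Omega M$. The last assertion follows from \ref{excision}.
\stp

\begin{Prop}\label{stable}
$\Sigma M$ kills the homotopy fiber of $M\to QM$.
\end{Prop}
\pf Let $F_n$ be the homotopy fiber of $M\to\Omega^n\Sigma^nM$, so that $F_0$ is contractible.
The map $\Omega^n\Sigma^nM\to\Omega^{n+1}\Sigma^{n+1}M$ is the $n$-fold loop map of
$\Sigma^nM\to\Omega\Sigma(\Sigma^nM)$. We therefore have fibrations
$$F_n\to F_{n+1}\to\Omega^n\Phi(\Sigma^nM),\qquad n\ge0.$$
Now $\Sigma^nM=(\Sigma^nK)\wedge L$ is again a smash product of connected complexes. By \ref{twofactors},
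$\Sigma^{n+1}M$ kills $\Phi(\Sigma^nM)$. Applying (K3) $n$ times, we see that $\Sigma M$ kills
$\Omega^n\Phi(\Sigma^nM)$. By (K2) and induction, $\Sigma M$ kills every $F_n$. The fiber of
$M\to QM$ is the mapping telescope of the $F_n$, so it is killed too.
\stp

\begin{Thm}\label{fiber}
$\Sigma M$ kills the homotopy fiber $F$ of $M\to SP(M)$.
\end{Thm}
\pf By the Dold--Thom theorem, $M\to SP(M)$ is equivalent to the composite
$$M\to QM\to\Omega^\infty(H\ZZ\wedge M),$$
in which the second map is induced by the unit $\mathbb S\to H\ZZ$ of the Eilenberg--MacLane spectrum.
Let $E$ be the fiber of this unit. Since $\pi_i(E)=0$ for $i\le0$, we may represent $E$ by a spectrum
whose $n$-th space $E_n$ is $n$-connected.

The fiber of the second map is $\Omega^\infty(E\wedge M)$, the telescope of the spaces
$\Omega^n(E_n\wedge M)$. By (K1), $\Sigma^{n+1}M$ kills $E_n\wedge M$. By (K3), $\Sigma M$ kills
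$\Omega^n(E_n\wedge M)$, and by (K2) it kills the telescope. Finally, $F$ is the total space of a fibration
over $\Omega^\infty(E\wedge M)$ whose fiber is that of $M\to QM$. The theorem follows from
\ref{stable} and (K2).
\stp

\begin{Cor}\label{XtauF}
If $X\tau\Sigma M$, then $X\tau F$. If in addition $X\tau SP(M)$, then $X\tau M$.
\end{Cor}
\pf Combine \ref{fiber} with \ref{kill}, and then use the fibration principle.
\stp

\section{Walls in the fibers of a perfect map}

Here $K$ and $L$ need not be connected. A map is perfect if it is closed and its fibers are compact.
To extend a map into $K*L$, we first extend its $K$-coordinate over a system of walls that cut the
fibers into small pieces. We then extend its $L$-coordinate over what remains.

The idea of using different walls over different points of the base is Levin's \cite{Le1}.
We choose the walls in $X\times I$ to be made of graphs of functions on subsets of $X$, so that the factor $I$ costs
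nothing. The first lemma is an approximate form of the theorem on light maps from \cite{DU}.

\begin{Lem}\label{light}
Let $\varphi\colon Z\to Y$ be perfect, $Y\tau L$, and let $\ell\colon B\to L$ be a map on a
closed subset of $Z$. There is an open cover $\UU$ of $Z$ with the following property.
If $Z_0\subset Z$ is closed and every component of every set $Z_0\cap\varphi^{-1}(y)$ lies in a member of $\UU$,
then $\ell|B\cap Z_0$ extends over $Z_0$.
\end{Lem}
\pf We may replace $L$ by a homotopy equivalent simplicial complex with the $\ell^1$-metric, since this is
again an absolute neighborhood extensor. For a vertex $v$ let $U_v$ be the union of $Z\setminus B$ and
the preimage under $\ell$ of the open star of $v$. These sets are open, and they form the cover $\UU$.

Let $Z_0$ be as in the statement. The compactum $Z_0\cap\varphi^{-1}(y)$ is a disjoint union of finitely
many closed sets, each inside a member of $\UU$. As $\varphi$ is closed, $y$ has an open neighborhood $V$
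such that $Z_0\cap\varphi^{-1}(V)$ is a disjoint union of finitely many relatively open sets, each inside
a member of $\UU$. Choose a locally finite partition of unity $\{\rho_\alpha\}$ on $Y$ such that the support of
$\rho_\alpha$ lies in such a neighborhood $V_\alpha$. Write
$$Z_0\cap\varphi^{-1}(V_\alpha)=Z_{\alpha,1}\sqcup\dots\sqcup Z_{\alpha,n_\alpha},\qquad
Z_{\alpha,i}\subset U_{v(\alpha,i)},$$
where $n_\alpha\ge1$ and empty pieces are allowed. Let $J$ be the set of all pairs $(\alpha,i)$.
Define $\psi_{\alpha,i}\colon Z_0\to I$ to be $\rho_\alpha\varphi$ on $Z_{\alpha,i}$ and $0$ elsewhere.
These functions form a locally finite partition of unity on $Z_0$, hence a map $\psi\colon Z_0\to\ell^1(J)$.

For each function $c$ with $c(\alpha)\in\{1,\dots,n_\alpha\}$ consider the graph
$$G_c=\Big\{\Big(y,\sum_\alpha\rho_\alpha(y)e_{\alpha,c(\alpha)}\Big):y\in Y\Big\}\subset Y\times\ell^1(J),$$
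and let $\widehat Y$ be the union of these graphs. Then $(\varphi,\psi)$ maps $Z_0$ into $\widehat Y$.
The space $Y$ has a locally finite cover by closed sets $D$, on each of which all but finitely many $\rho_\alpha$
vanish. The part of $\widehat Y$ over $D$ is a finite union of closed copies of $D$.
Thus $\widehat Y\tau L$ by \ref{sum}.

Let $\widehat B$ consist of those $(y,a)\in\widehat Y$ for which the vertices $v(j)$ with $a_j>0$
span a simplex of $L$. This set is closed in $\widehat Y$. The formula
$\theta(y,a)=\sum_ja_jv(j)$ defines a map $\theta\colon\widehat B\to L$, which we extend over $\widehat Y$.
If $z\in B\cap Z_0$ and $\psi_j(z)>0$, then $v(j)$ is a vertex of the smallest simplex containing $\ell(z)$.
So $(\varphi(z),\psi(z))\in\widehat B$, and $\theta(\varphi(z),\psi(z))$ lies in that simplex.
Hence $\theta\circ(\varphi,\psi)$ is linearly homotopic to $\ell$ on $B\cap Z_0$, and the homotopy extension
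theorem completes the proof.
\stp

In \ref{onewall} and \ref{walls}, $f\colon X\to Y$ is a perfect map with $f^{-1}(y)\tau K$ for all $y$.
We define $\varphi\colon X\times I\to Y$ by $\varphi(x,t)=f(x)$. This map is also perfect.

\begin{Lem}\label{onewall}
Let $p(x,t)=2u(x)-|mt-k|$, where $u\colon X\to I$ is continuous, $m>0$ and $k$ is real. Let $h\colon C\to K$ be a map on a
closed subset of $X\times I$. There is a closed subset $S$ of $X\times I$, contained in $\{0<p<1\}$, such that:
\begin{itemize}
\item[a.] $h$ extends over $C\cup S$.
\item[b.] For each $y\in Y$ there is $c\in(0,1)$ with $p^{-1}(c)\cap\varphi^{-1}(y)\subset S$.
\end{itemize}
\end{Lem}
\pf Fix a countable compact set $T=\{c_1,c_2,\dots\}\subset(0,1)$, with the $c_n$ distinct, and put $P=p^{-1}(T)$.
The set $P_y=P\cap\varphi^{-1}(y)$ is the union of the countably many compacta
$$\varphi^{-1}(y)\cap\{p=c_n,\ mt\ge k\},\qquad \varphi^{-1}(y)\cap\{p=c_n,\ mt\le k\}.$$
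Each of them projects injectively into $f^{-1}(y)$, so $P_y\tau K$ by \ref{sum}. Therefore $h$ extends
over $C\cup P_y$, and then to a map $h_y\colon O_y\to K$ on an open set containing $C\cup P_y$. The set
$V_y=Y\setminus\varphi(P\setminus O_y)$ is an open neighborhood of $y$, and
$P\cap\varphi^{-1}(V_y)\subset O_y$.

By Stone's theorem \cite[4.4.1]{Eng}, followed by a shrinking, $Y$ has a locally finite closed cover
$\{D_\alpha\}_{\alpha\in\Lambda}$ with $D_\alpha\subset V_{y(\alpha)}$, such that
$\Lambda=\Lambda_1\sqcup\Lambda_2\sqcup\cdots$ and the sets $D_\alpha$ with $\alpha\in\Lambda_n$ are pairwise disjoint
for each $n$. Put
$$S_\alpha=p^{-1}(c_n)\cap\varphi^{-1}(D_\alpha)\qquad\text{for }\alpha\in\Lambda_n.$$
These sets are closed, pairwise disjoint, and form a locally finite family. Their union $S$ satisfies (b).
To obtain (a), use $h$ on $C$ and $h_{y(\alpha)}$ on $S_\alpha$.
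\stp

\begin{Prop}\label{walls}
Let $\UU$ be an open cover of $X\times I$ and let $h\colon C\to K$ be a map on a closed subset of $X\times I$.
There is a closed set $S\subset X\times I$ such that $h$ extends over $C\cup S$ and, for each $y\in Y$, every connected
subset of $\varphi^{-1}(y)\setminus S$ lies in a member of $\UU$.
\end{Prop}
\pf Since $I$ is compact, there are a locally finite open cover $\{W_\beta\}$ of $X$ and integers
$m_\beta\ge1$ such that $W_\beta\times I'$ lies in a member of $\UU$ for each interval $I'\subset I$ of length
at most $4/m_\beta$. Choose maps $u_\beta\colon X\to I$ vanishing off $W_\beta$ such that the sets
$u_\beta^{-1}(1)$ cover $X$. For $\gamma=(\beta,k)$, where $k=0,\dots,m_\beta$, put
$$p_\gamma(x,t)=2u_\beta(x)-|m_\beta t-k|.$$
The sets $\{p_\gamma>0\}$ form a locally finite family that refines $\UU$, and the sets $\{p_\gamma\ge1\}$ cover $X\times I$.

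Well-order the indices $\gamma$. Suppose that $h$ has been extended over the union of $C$ and closed sets
$S_\delta\subset\{p_\delta>0\}$ for $\delta<\gamma$. By local finiteness this union is closed and the extension is continuous.
Apply \ref{onewall} to this extension and to $p_\gamma$. We obtain $S_\gamma$ and a further extension.
In the end $h$ is extended over $C\cup S$, where $S=\bigcup_\gamma S_\gamma$ is closed.

Let $\Gamma\subset\varphi^{-1}(y)\setminus S$ be connected and nonempty. Choose $\gamma$ such that $p_\gamma\ge1$ at
some point of $\Gamma$. By (b) of \ref{onewall}, $p_\gamma$ omits some value $c\in(0,1)$ on $\Gamma$.
Hence $p_\gamma>c>0$ on all of $\Gamma$, and $\Gamma$ lies in a member of $\UU$.
\stp

\begin{Thm}\label{join}
Let $f\colon X\to Y$ be perfect, $Y\tau L$, and $f^{-1}(y)\tau K$ for all $y\in Y$. Then $(X\times I)\tau(K*L)$.
\end{Thm}
\pf Put $Z=X\times I$ and let $\varphi$ be as above. Write the points of $K*L$ as $[a,b,s]$, where
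$[a,b,0]=a\in K$ and $[a,b,1]=b\in L$. A map $g\colon A\to K*L$ on a closed set $A\subset Z$ has the form
$g=[h,\ell,s]$. Here $s\colon A\to I$, and the maps $h$ and $\ell$ are defined on $\{s<1\}$ and
$\{s>0\}$ respectively. Let $A_K=\{s\le2/3\}$ and $A_L=\{s\ge1/3\}$.

Apply \ref{light} to $\ell|A_L$ to get a cover $\UU$. Then apply \ref{walls} to $\UU$ and $h|A_K$ to get a closed set $S$.
The map $h|A_K$ extends to a map $h'\colon U_K\to K$ on an open set $U_K\supset A_K\cup S$.
The closed set $Z_0=Z\setminus U_K$ misses $S$, so it satisfies the hypothesis of \ref{light}. Hence
$\ell|A_L$ extends over $A_L\cup Z_0$, and then to a map $\ell'\colon U_L\to L$ on an open set $U_L\supset A_L\cup Z_0$.

The closed sets
$$C_0=(Z\setminus U_L)\cup\{s\le1/3\},\qquad C_1=(Z\setminus U_K)\cup\{s\ge2/3\}$$
are disjoint. Choose $s'\colon Z\to I$ equal to $0$ near $C_0$ and to $1$ near $C_1$. The formula
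$g'=[h',\ell',s']$ defines a map $Z\to K*L$. Indeed, it makes sense on $U_K\cap U_L$, while near $C_0$
it reduces to $h'$ and near $C_1$ to $\ell'$.

At a point of $A$, the inequality $s'<1$ implies $h'=h$, and $s'>0$ implies $\ell'=\ell$.
So $g'|A=[h,\ell,s']$, and this map is joined to $g$ by the homotopy $[h,\ell,(1-r)s+rs']$, $r\in I$.
By the homotopy extension theorem, $g$ extends over $Z$.
\stp

\section{Main results}

\begin{Thm}\label{hurewicz}
For connected complexes $K$, $L$ and a metrizable space $X$ the following are equivalent:
\begin{itemize}
\item[a.] $X\tau (K\wedge L)$.
\item[b.] $(X\times I)\tau (K*L)$.
\item[c.] $X\tau SP(K\wedge L)$, and $X\tau \Sigma^m(K\wedge L)$ for some $m\ge 1$.
\end{itemize}
\end{Thm}
\pf Put $M=K\wedge L$.

(a)$\implies$(b). Apply \ref{join} to the identity of $X$, with the complexes $S^0$ for the fibers
and $M$ for the base. This gives $(X\times I)\tau(S^0*M)$, and $S^0*M\simeq\Sigma M\simeq K*L$.

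(b)$\implies$(c). Restriction to $X\times\{0\}$ gives $X\tau\Sigma M$. By \eqref{toSP},
$(X\times I)\tau W$ for $W=SP(\Sigma M)$. A map from a closed set $A\subset X$ to $\Omega W$ is the same as
a map $A\times I\cup X\times\{0,1\}\to W$ that sends $X\times\{0,1\}$ to the base point. Such a map extends over
$X\times I$, so $X\tau\Omega W$. By the Dold--Thom theorem, $\Omega W\simeq SP(M)$.

(c)$\implies$(a). For each $j\ge0$ we have $X\tau SP(\Sigma^jM)$, because
$\widetilde H_n(\Sigma^jM)=\widetilde H_{n-j}(M)$ and $\dim_GX\le n-j$ implies $\dim_GX\le n$.
Apply \ref{XtauF} to $\Sigma^jM=(\Sigma^jK)\wedge L$. It shows that $X\tau\Sigma^{j+1}M$ implies
$X\tau\Sigma^jM$. Descending from $j=m-1$ to $j=0$, we obtain $X\tau M$.
\stp

If $X$ is finite-dimensional, the second condition in (c) holds for all large $m$. So for smash products
\ref{hurewicz} extends the cohomological criterion of \cite{Dr,Dy} to all metrizable spaces.
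It also gives a geometric description of the relation $X\tau(K\wedge L)$.

\begin{Cor}
Let $X$ be separable and metrizable, and let $K$, $L$ be countable connected complexes. Then $X\tau(K\wedge L)$
if and only if $X\times I=A\cup B$ for some subsets with $A\tau K$ and $B\tau L$.
\end{Cor}
\pf A separable metrizable space $Z$ has such a decomposition if and only if $Z\tau(K*L)$.
One implication is the union theorem of \cite{Dy}, and the other is the splitting theorem of \cite{DD}.
Take $Z=X\times I$ and use \ref{hurewicz}.
\stp

\begin{Lem}\label{perfect}
Let $f\colon X\to Y$ be perfect, $Y\tau L$, and $f^{-1}(y)\tau K$ for all $y\in Y$. Then $X\tau(K\wedge L)$.
\end{Lem}
\pf {\bf Case 1}: $K$ and $L$ are connected. By \ref{join} we have $(X\times I)\tau(K*L)$, and \ref{hurewicz} applies.

{\bf Case 2}: $K$ is disconnected. The fibers of $f$ have dimension at most $0$, so their components are points.
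Taking $Z_0=Z=X$ in \ref{light} gives $X\tau L$. Now use \ref{smashC}.

{\bf Case 3}: $L$ is disconnected. Then $\dim Y\le0$. Let $g\colon A\to K$ be a map on a closed subset of $X$.
It extends over a neighborhood of $A\cup f^{-1}(y)$. Since $f$ is closed, it extends over $A\cup f^{-1}(V_y)$
for some open $V_y\ni y$. Refine $\{V_y\}$ by a cover consisting of disjoint open sets, and choose one extension
over the preimage of each of them. Thus $X\tau K$, and \ref{smashC} applies again.
\stp

\begin{Thm}\label{mapping}
Let $f\colon X\to Y$ be a closed map of metrizable spaces and let $K$, $L$ be pointed CW complexes.
If $Y\tau L$ and $f^{-1}(y)\tau K$ for every $y\in Y$, then $X\tau(K\wedge L)$.
\end{Thm}
\pf Let $O=\bigcup_y\Int f^{-1}(y)$ and $X_0=X\setminus O$. By Va\u{\i}n\v{s}te\u{\i}n's lemma
\cite[4.4.16]{Eng}, the boundary of each fiber of $f$ is compact. These boundaries are the fibers of the closed
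map $f|X_0$. So $f|X_0$ is perfect, and $X_0\tau(K\wedge L)$ by \ref{perfect}.

The open set $O$ is a union of closed subsets $X_1,X_2,\dots$ of $X$. For $n\ge1$ the sets
$X_n\cap f^{-1}(y)=X_n\cap\Int f^{-1}(y)$ are open and closed in $X_n$. Hence $X_n$ is a topological sum of closed
subsets of fibers. Therefore $X_n\tau K$, and $X_n\tau(K\wedge L)$ by \ref{smashC}.
The theorem follows from \ref{sum}.
\stp

\begin{Cor}\label{product}
Let $X$ and $Y$ be metrizable and let $Y$ be $\sigma$-compact. If $X\tau K$ and $Y\tau L$, then
$(X\times Y)\tau(K\wedge L)$.
\end{Cor}
\pf Write $Y$ as a union of compacta $Y_1,Y_2,\dots$. The projection $X\times Y_n\to X$ is perfect, and $L$ is an absolute extensor of its
fibers. By \ref{perfect}, $(X\times Y_n)\tau(L\wedge K)$. Apply \ref{sum}.
\stp

For example, let $P=S^1\cup_pe^2$ with $p$ prime. Levin \cite{Le2} works with hereditarily infinite-dimensional compacta
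$X$ satisfying $X\tau P$. For these, the join estimate gives $X^k\tau\Sigma^{k-1}P^{\wedge k}$, whereas
\ref{product} gives $X^k\tau P^{\wedge k}$. The first nonzero reduced homology group of $P^{\wedge k}$
is $\ZZ/p$ in degree $k$, which matches the actual value $\dim_{\ZZ/p}X^k=k$.

\section{Appendix}

The following closure properties are standard. We include proofs for arbitrary metrizable spaces and arbitrary complexes.

\begin{Lem}\label{sum}
Suppose $X$ is the union of a countable or locally finite family of closed sets $X_\alpha$ with $X_\alpha\tau W$.
Then $X\tau W$.
\end{Lem}
\pf Let $g\colon A_0\to W$ be a map on a closed set. If the family is locally finite, well-order it and extend
over its members in turn. If it is a sequence $X_1,X_2,\dots$, extend at step $n$ from $A_{n-1}$ to $A_{n-1}\cup X_n$,
and then to a closed neighborhood $A_n$ of that set. The interiors of the $A_n$ cover $X$, so the resulting
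function is continuous.
\stp

\begin{Lem}\label{wedgepush}
The absolute extensors of $X$ are closed under homotopy push-outs and under arbitrary wedges.
\end{Lem}
\pf Let $W$ be the double mapping cylinder of cellular maps $W_0\leftarrow W_1\to W_2$, where $X\tau W_i$ for each $i$.
Let $\sigma\colon W\to I$ be its height function. Given $g\colon A\to W$ with $A$ closed, extend $\sigma g$ to
$s\colon X\to I$. First extend $g$ over $s^{-1}(1/2)$ with values in $\sigma^{-1}(1/2)=W_1$.
Then extend it over $s^{-1}[0,1/2]$ with values in $\sigma^{-1}[0,1/2]\simeq W_0$, and over
$s^{-1}[1/2,1]$ with values in $\sigma^{-1}[1/2,1]\simeq W_2$.

Next suppose $X\tau W_\alpha$ for all $\alpha$. The wedge is homotopy equivalent to the complex $W$
obtained by joining a new vertex to the base point of each $W_\alpha$ by an edge. Let $T$ be the union of these edges, and let
$r\colon W\to T$ collapse each $W_\alpha$ to its base point. Given $g\colon A\to W$, extend $rg$ to
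$s\colon X\to T$; this is possible since $T$ is contractible. Let $T_\alpha$ be the closed half of the edge
adjacent to $W_\alpha$, and let $T_0$ be the union of the other closed halves.
Define the extension to be $s$ on $s^{-1}(T_0)$. Then extend it over each $s^{-1}(T_\alpha)$ with values in
$T_\alpha\cup W_\alpha\simeq W_\alpha$. The sets $s^{-1}(T_\alpha)$ form a discrete family, so the result is continuous.
\stp

\begin{Cor}\label{hocolim}
The connected absolute extensors of $X$ are closed under pointed homotopy colimits.
\end{Cor}
\pf A pointed telescope is a homotopy push-out of wedges of its terms, so telescopes are covered by \ref{wedgepush}.
A general pointed homotopy colimit is the telescope of its skeleta. The $0$-skeleton is a wedge of terms of the diagram.
The $n$-skeleton is the homotopy push-out of the $(n-1)$-skeleton and $\Delta^n_+\wedge V_n\simeq V_n$ along
$(\partial\Delta^n)_+\wedge V_n$, where $V_n$ is again a wedge of terms of the diagram. Finally,
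$(\partial\Delta^n)_+\wedge V_n$ is obtained from copies of $V_n$ by finitely many wedges and homotopy push-outs.
\stp

\begin{thebibliography}{99}

\bibitem{Bou} A.~K.~Bousfield, {\em Localization and periodicity in unstable homotopy theory},
J. Amer. Math. Soc. 7 (1994), 831--873.

\bibitem{BC} N.~Brodsky and A.~Chigogidze, {\em Hurewicz theorem for extension dimension},
Topology Appl. 129 (2003), 145--151.

\bibitem{CDMV} M.~Cencelj, J.~Dydak, A.~Mitra and A.~Vavpeti\v c, {\em Hurewicz--Serre theorem in extension theory},
Fund. Math. 198 (2008), 113--123.

\bibitem{Ch1} W.~Chach\'olski, {\em On the functors $CW_A$ and $P_A$}, Duke Math. J. 84 (1996), 599--631.

\bibitem{Ch2} W.~Chach\'olski, {\em Desuspending and delooping cellular inequalities},
Invent. Math. 129 (1997), 37--62.

\bibitem{CSW} W.~Chach\'olski, J.~Scherer and K.~Werndli, {\em Homotopy excision and cellularity},
Ann. Inst. Fourier 66 (2016), 2641--2665.

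\bibitem{Chi} A.~Chigogidze, {\em Extraordinary dimension theories generated by complexes},
Topology Appl. 138 (2004), 1--20; arXiv:math/0301004.

\bibitem{CV} A.~Chigogidze and V.~Valov, {\em The extension dimension and $C$-spaces},
Bull. London Math. Soc. 34 (2002), 708--716.

\bibitem{DT} A.~Dold and R.~Thom, {\em Quasifaserungen und unendliche symmetrische Produkte},
Ann. of Math. 67 (1958), 239--281.

\bibitem{Dr} A.~N.~Dranishnikov, {\em Extension of mappings into CW-complexes},
Math. USSR-Sb. 74 (1993), 47--56.

\bibitem{DD} A.~Dranishnikov and J.~Dydak, {\em Extension theory of separable metrizable spaces with applications to
dimension theory}, Trans. Amer. Math. Soc. 353 (2001), 133--156.

\bibitem{DU} A.~N.~Dranishnikov and V.~V.~Uspenskij, {\em Light maps and extensional dimension},
Topology Appl. 80 (1997), 91--99.

\bibitem{Far} E.~Dror Farjoun, {\em Cellular spaces, null spaces and homotopy localization},
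Lecture Notes in Math. 1622, Springer, Berlin, 1996.

\bibitem{Dy} J.~Dydak, {\em Cohomological dimension and metrizable spaces. II},
Trans. Amer. Math. Soc. 348 (1996), 1647--1661.

\bibitem{DW} J.~Dydak and J.~J.~Walsh, {\em Infinite-dimensional compacta having cohomological dimension two:
an application of the Sullivan conjecture}, Topology 32 (1993), 93--104.

\bibitem{Eng} R.~Engelking, {\em General topology}, Heldermann, Berlin, 1989.

\bibitem{Le1} M.~Levin, {\em On extensional dimension of maps}, Topology Appl. 103 (2000), 33--35.

\bibitem{Le2} M.~Levin, {\em A dimensional property of Cartesian product}, arXiv:1212.2820.

\bibitem{LL} M.~Levin and W.~Lewis, {\em Some mapping theorems for extensional dimension},
Israel J. Math. 133 (2003), 61--76.

\end{thebibliography}
\end{document}
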